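\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\hA}{h^{A}_{\mu\nu}}
\newcommand{\hw}{h^{\omega}_{\mu\nu}}
\newcommand{\hz}{h^{\zeta}_{\mu\nu}}

\title{A short proof of consistency for co-clustering\\ exchangeable arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of the theorem of Choi and
Wolfe that the co-clusterings of a separately exchangeable binary array, and
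those of the process generating it, have uniformly close support functions. We
replace the constraint on class sizes by a price for each class, and control
the resulting sample average by the Jensen and Cauchy--Schwarz inequalities.
The proof needs no concentration inequality, union bound, covering argument or
comparison of convex sets. It yields the theorem, and the oracle inequalities
that follow from it, at rate $\mathcal{O}_P(n^{-1/2})$ in place of
$\mathcal{O}_P(n^{-1/4})$, with explicit constants and no logarithmic factor.
\end{abstract}

\section{Introduction}

Co-clustering summarizes a binary array by sorting its rows and columns into a
few classes and reporting the density of each resulting block. The associated
statistical model is the stochastic blockmodel, and much of its theory supposes
that the data really do come from one [\citet{bickel,rohe}].

\citet{cw} showed that this supposition can be dropped. For any separately
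exchangeable array, a blockmodel fitted by least squares or profile likelihood
is nearly the best blockmodel approximation to the generative process. This
follows from their main theorem, which says that optimizing a linear criterion
over co-clusterings with given class sizes produces nearly the same value in
the data as in the population, uniformly in the criterion and the sizes. The
difficulty is that the optimal labels depend on the whole sample, so that the
optimal value is not an average of independent terms.

The original proof takes nine lemmas and a covering argument, and gives the
rate $n^{-1/4}$. The closest later work is that of \citet{choi}, who treats
rows and columns in turn as points of a Hilbert space. By comparing convex sets
in that space, he reaches the rate $n^{-1/2}$, up to a logarithm, for a related
statement in which class sizes are matched approximately.

We keep Choi's idea of treating one side at a time, and show that two
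elementary lemmas then suffice. The first, a form of transportation duality,
says that once each class carries a suitable price, every row may choose its
class independently of the others. The class sizes then cancel exactly when
sample and population are compared. The second removes the row's choice of
class, leaving a linear sum with random signs. Both lemmas are proved in full,
and together they give the upper bound, the lower bound and the uniformity at
once.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:oracle} states
the oracle inequalities. The main theorem is stated in Section~\ref{sec:main},
and its entire proof is in Section~\ref{sec:proof}.
Section~\ref{sec:discussion} compares the argument with earlier ones.
Appendix~\ref{app} deduces the oracle inequalities.

\section{Model specification}\label{sec:model}

The setting is that of \citet{cw}. We write $[K]=\{1,\ldots,K\}$.

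\subsection{Exchangeable arrays}

\begin{definition}[Array generated by $\omega$]\label{def:model}
Let $\omega:[0,1]^2\to[0,1]$ be measurable, and let $\xi_1,\ldots,\xi_m$ and
$\zeta_1,\ldots,\zeta_n$ be independent and uniform on $[0,1]$. The array
$A\in\{0,1\}^{m\times n}$ is \emph{generated by $\omega$} if, given these
variables, its entries are independent with
$A_{ij}\sim\operatorname{Bernoulli}(\omega(\xi_i,\zeta_j))$.
\end{definition}

By the Aldous--Hoover theorem, every infinite separately exchangeable binary
array arises in this way once $\omega$ is allowed to depend on a further
independent uniform variable $\alpha$ [\citet{dj}]. Our bounds do not depend on
$\omega$, so they hold conditionally on $\alpha$ and hence unconditionally. We
therefore fix $\omega$, and take it to be Borel by changing it on a null set.
Every supremum below can be restricted to a fixed countable dense set of
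parameters, and is thus measurable.

\subsection{Labelings and co-blockmodels}

Let $\Omega_m$ be the set of probability vectors $\mu$ on $[K]$ for which every
$m\mu_a$ is an integer. For $\mu\in\Omega_m$, let $\Q_\mu^m$ consist of the
labelings $S:[m]\to[K]$ that use each label $a$ exactly $m\mu_a$ times. Let
$\Q_\mu$ consist of the measurable labelings $\sigma:[0,1]\to[K]$ that use each
label $a$ on a set of measure $\mu_a$. One such labeling, denoted $\sigma_\mu$,
assigns $1,\ldots,K$ to consecutive intervals. A \emph{step labeling} is one
that is constant on each cell of a partition of $[0,1]$ into equal intervals.

\begin{definition}[Co-blockmodel]
Put $\Phi=\Omega_m\times\Omega_n\times[0,1]^{K\times K}$. The co-blockmodel
with parameter $\phi=(\mu,\nu,\theta)\in\Phi$ is the function
$\omega_\phi(x,y)=\theta_{\sigma_\mu(x)\sigma_\nu(y)}$.
\end{definition}

\section{Oracle inequalities for blockmodel fitting}\label{sec:oracle}

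Write $\ell(p,q)=p\log q+(1-p)\log(1-q)$. For $\phi=(\mu,\nu,\theta)$, the
least squares and profile likelihood criteria are
\[
R_A(\phi)=\min_{S,T}\frac1{mn}\sum_{i,j}\bigl(A_{ij}-\theta_{S(i)T(j)}\bigr)^2,
\qquad
L_A(\phi)=\max_{S,T}\frac1{mn}\sum_{i,j}\ell\bigl(A_{ij},\theta_{S(i)T(j)}\bigr),
\]
where $(S,T)$ ranges over $\Q_\mu^m\times\Q_\nu^n$. Their population
counterparts are
\begin{align*}
R_\omega(\phi)&=\inf_{\pi_1,\pi_2}\iint
\bigl\{\omega(\pi_1(x),\pi_2(y))-\omega_\phi(x,y)\bigr\}^2\,dx\,dy,\\
L_\omega(\phi)&=\sup_{\pi_1,\pi_2}\iint
\ell\bigl(\omega(\pi_1(x),\pi_2(y)),\omega_\phi(x,y)\bigr)\,dx\,dy,
\end{align*}
where $\pi_1,\pi_2$ range over the invertible measure-preserving maps of
$[0,1]$. Finally, let $\Lambda_{ab}=\log\{\theta_{ab}/(1-\theta_{ab})\}$ and
$B(\phi)=\max_{a,b}|\Lambda_{ab}|$.

\begin{theorem}[Oracle inequalities]\label{th:oracle}
Let $A$ be generated by $\omega$. There is a random variable $\Delta\ge0$ with
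$\E\Delta\le 9K(m^{-1/2}+n^{-1/2})$ for which the following hold.
\begin{enumerate}
\item[(1)] If $\hat\phi$ minimizes $R_A$ over $\Phi$, then
\[
R_\omega(\hat\phi)-\inf_{\phi\in\Phi}R_\omega(\phi)\le4\Delta .
\]
\item[(2)] If $\hat\phi$ maximizes $L_A$ and $\phi^*$ maximizes $L_\omega$ over
$\Phi$, and both $B(\hat\phi)$ and $B(\phi^*)$ are finite, then
\[
L_\omega(\phi^*)-L_\omega(\hat\phi)\le\bigl\{B(\phi^*)+B(\hat\phi)\bigr\}\Delta .
\]
\end{enumerate}
\end{theorem}

For fixed $K$ and $m/n$ we have $\Delta=\mathcal{O}_P(n^{-1/2})$, so this
contains Theorem~3.1 of \citet{cw}. The variable $\Delta$ is the subject of the
next section.

\section{Convergence of support functions}\label{sec:main}

\subsection{Co-clusterings of the sample and of the population}

A co-clustering $(S,T)$ of $A$ determines the $K\times K$ matrix of its block
sums, divided by $mn$. A co-clustering $(\sigma,\tau)$ of $\omega$ determines
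the matrix of its block integrals. Fixing the class proportions gives two sets
of matrices, whose support functions are as follows.

\begin{definition}[Support functions]
For $(\mu,\nu)\in\Omega_m\times\Omega_n$ and $\Gamma\in\mathbb{R}^{K\times K}$,
let
\begin{align*}
\hA(\Gamma)&=\max_{S\in\Q_\mu^m,\;T\in\Q_\nu^n}\;
\frac1{mn}\sum_{i=1}^m\sum_{j=1}^nA_{ij}\Gamma_{S(i)T(j)},\\
\hw(\Gamma)&=\sup_{\sigma\in\Q_\mu,\;\tau\in\Q_\nu}\;
\iint\omega(x,y)\Gamma_{\sigma(x)\tau(y)}\,dx\,dy .
\end{align*}
Let $\|\cdot\|_\infty$ denote the supremum norm over
$(\mu,\nu,\Gamma)\in\Omega_m\times\Omega_n\times[-1,1]^{K\times K}$, and put
\[
\Delta=\|h^A-h^\omega\|_\infty .
\]
\end{definition}

These are the functions $h_{\mathcal{F}^A_{\mu\nu}}$ and
$h_{\mathcal{F}^\omega_{\mu\nu}}$ of \citet{cw}. The next lemma is also theirs.
It serves only to pass from Theorem~\ref{th:main} to Theorem~\ref{th:oracle},
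and we prove it in Appendix~\ref{app}.

\begin{lemma}\label{le:risk}
For every $\phi=(\mu,\nu,\theta)\in\Phi$,
\[
R_A(\phi)-R_\omega(\phi)=2\bigl\{\hw(\theta)-\hA(\theta)\bigr\}+c,
\]
where $c$ does not depend on $\phi$. If $B(\phi)<\infty$, then also
$L_A(\phi)-L_\omega(\phi)=\hA(\Lambda)-\hw(\Lambda)$.
\end{lemma}

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $A\in\{0,1\}^{m\times n}$ be generated by $\omega$. For all $m,n,K\ge1$,
\[
\E\Delta\le9K\Bigl(\frac1{\sqrt m}+\frac1{\sqrt n}\Bigr).
\]
\end{theorem}

If $m=\rho n$, Markov's inequality gives, for every $C>0$,
\[
\mathbb{P}\Bigl(\Delta\ge\frac{C}{n^{1/4}}\Bigr)
\le\frac{9K(1+\rho^{-1/2})}{C\,n^{1/4}}=o(1).
\]
This is Theorem~4.1 of \citet{cw}.

\begin{remark}
For fixed $K$ the rate in Theorem~\ref{th:main} cannot be improved. Take
$\omega(x,y)=1\{x\le1/2\}$ and let every entry of $\Gamma$ be $1$. Then
$\Delta\ge|Z/m-1/2|$ with $Z\sim\operatorname{Binomial}(m,1/2)$, and this is of
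order $m^{-1/2}$. The transposed example gives $n^{-1/2}$.
\end{remark}

\begin{remark}
The original proof gives an exponentially small failure probability, although
the original statement does not ask for one. This too can be recovered. Write
$A_{ij}=1\{U_{ij}<\omega(\xi_i,\zeta_j)\}$ with independent uniform $U_{ij}$.
Changing one $\xi_i$, $\zeta_j$ or $U_{ij}$ moves $\Delta$ by at most $1/m$,
$1/n$ or $1/(mn)$, respectively. A function of independent variables with such
bounds $c_k$ exceeds its mean by $\varepsilon>0$ with probability at most
$\exp(-2\varepsilon^2/\sum_kc_k^2)$ [\citet{mcd}]. Hence
\[
\mathbb{P}\bigl(\Delta\ge9K(m^{-1/2}+n^{-1/2})+\varepsilon\bigr)
\le\exp\{-2mn\varepsilon^2/(m+n+1)\}.
\]
\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We pass from sample to population first in the rows and then in the columns,
using the same proposition both times. Throughout, we use the fact that the
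suprema of two functions, and likewise their infima, differ by at most the
uniform distance between the functions.

\subsection{Reducing to one side of the array}

\begin{proposition}[Sampling one side]\label{prop:side}
Let $\Ball$ be the closed unit ball of a separable real Hilbert space, and let
$w:[0,1]\to\Ball$ be measurable. Let $(\xi_i,X_i)$, $i\in[m]$, be i.i.d.\ in
$[0,1]\times\Ball$ with $\xi_i$ uniform, and suppose that
$\E|\langle X_1-w(\xi_1),u\rangle|\le\delta$ for each $u\in\Ball$. Then
\begin{equation}\label{eq:side}
\E\sup_{\mu\in\Omega_m,\;v\in\Ball^K}\biggl|
\max_{S\in\Q_\mu^m}\frac1m\sum_{i=1}^m\langle X_i,v_{S(i)}\rangle
-\sup_{\sigma\in\Q_\mu}\int_0^1\langle w(x),v_{\sigma(x)}\rangle\,dx\biggr|
\le\frac{8K}{\sqrt m}+K\delta .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Pair the population of rows with the sampled columns by setting
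\[
\hz(\Gamma)=\sup_{\sigma\in\Q_\mu,\;T\in\Q_\nu^n}\;
\frac1n\sum_{j=1}^n\int_0^1\omega(x,\zeta_j)\Gamma_{\sigma(x)T(j)}\,dx .
\]

For the rows, condition on $\zeta$ and give $\mathbb{R}^n$ the inner product
$\langle u,u'\rangle=n^{-1}\sum_ju_ju'_j$. Take $X_i=(A_{ij})_{j}$ and
$w(x)=(\omega(x,\zeta_j))_{j}$, so that the pairs $(\xi_i,X_i)$ are i.i.d.
Given $\xi_1$, the coordinates of $X_1-w(\xi_1)$ are independent and centered,
with variances at most $1/4$. Thus $\langle X_1-w(\xi_1),u\rangle$ has second
moment at most $1/(4n)$ for $u\in\Ball$, and we may take $\delta=1/(2\sqrt n)$.
Put $v_a=(\Gamma_{aT(j)})_j\in\Ball$. The two terms in \eqref{eq:side}, each
maximized over $T\in\Q_\nu^n$, become $\hA(\Gamma)$ and $\hz(\Gamma)$. Hence
\[
\E\|h^A-h^\zeta\|_\infty\le\frac{8K}{\sqrt m}+\frac{K}{2\sqrt n}.
\]

For the columns, apply the proposition in $L^2[0,1]$ to the $n$ pairs
$(\zeta_j,X_j)$, with $w(y)=\omega(\cdot,y)$, $X_j=w(\zeta_j)$ and $\delta=0$.
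Put $v_b=\Gamma_{\sigma(\cdot)b}\in\Ball$ and use class proportions $\nu$. The
two terms, each maximized over $\sigma\in\Q_\mu$, become $\hz(\Gamma)$ and
$\hw(\Gamma)$. Hence
\[
\E\|h^\zeta-h^\omega\|_\infty\le\frac{8K}{\sqrt n}.
\]
Adding the two bounds proves the theorem.
\end{proof}

\subsection{Removing the constraint on class sizes}

The first lemma is a case of the duality of \citet{kant}. We prove it by the
classical construction of prices from longest paths [cf.\ \citet{rock}], which
also shows that the prices are bounded.

\begin{lemma}[Prices]\label{le:price}
Let $\mu\in\Omega_m$. Let $P$ be the uniform distribution on $\mathcal{X}$,
where $\mathcal{X}$ is $[0,1]$, or $[N]$ for a multiple $N$ of $m$. For
measurable $g_1,\ldots,g_K:\mathcal{X}\to[-1,1]$,
\begin{equation}\label{eq:price}
\sup_\sigma\int g_{\sigma(x)}(x)\,dP(x)
=\min_{\lambda\in[-1,1]^K}\biggl\{\sum_a\lambda_a\mu_a
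+\int\max_a\{g_a(x)-\lambda_a\}\,dP(x)\biggr\},
\end{equation}
where $\sigma$ ranges over the labelings of $\mathcal{X}$ with class
proportions $\mu$. When $\mathcal{X}=[0,1]$, the supremum may be restricted to
step labelings.
\end{lemma}

\begin{proof}
For every such $\sigma$ and every $\lambda$,
\[
\int g_{\sigma(x)}(x)\,dP(x)=\sum_a\lambda_a\mu_a
+\int\{g_{\sigma(x)}(x)-\lambda_{\sigma(x)}\}\,dP(x).
\]
This gives ``$\le$'' in \eqref{eq:price}. Equality follows if we find $\sigma$
and $\lambda\in[-1,1]^K$ such that, for each $x$, the label $\sigma(x)$
maximizes $g_a(x)-\lambda_a$.

Let $\mathcal{X}=[N]$, and let $\sigma$ be optimal. For each point $x$ and
label $b$, draw an arc from $\sigma(x)$ to $b$ with weight
$g_b(x)-g_{\sigma(x)}(x)$. The arcs of a simple cycle belong to distinct
points, and moving those points along their arcs preserves the class sizes. By
optimality, no simple cycle has positive weight, and so no closed walk does.
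Any nonempty walk can be closed by redirecting its last arc, which changes its
weight by at most $2$. The supremum of the weights of walks ending at $b$,
including the empty walk, therefore lies in $[0,2]$; call it $\lambda_b+1$.
Appending an arc to a walk shows that
\[
\lambda_b\ge\lambda_{\sigma(x)}+g_b(x)-g_{\sigma(x)}(x)
\qquad\text{for all $x$ and $b$},
\]
which is the required property.

Now let $\mathcal{X}=[0,1]$ and $\varepsilon>0$. For a large multiple $N$ of
$m$, choose $[-1,1]$-valued functions $g'_a$, constant on each of $N$ equal
intervals, with $\int\max_a|g_a-g'_a|\le\varepsilon$. The finite case gives a
step labeling that attains the right side of \eqref{eq:price} for $g'$. The
same labeling comes within $2\varepsilon$ of the right side for $g$.
\end{proof}

\subsection{Removing the maximum over classes}

Up to its constant, the second lemma follows from symmetrization and the vector
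contraction inequality of \citet{maurer}. We borrow the scheme of replacing one
summand at a time from the proofs of such inequalities [\citet{lt,mz,maurer}].
For a maximum, however, no Lipschitz estimate is needed, because a maximum
commutes with a supremum.

\begin{lemma}[Random signs]\label{le:sign}
Let $\mathcal{T}$ be countable. Let $(f_{ia}(t):a\in[K],\,t\in\mathcal{T})$,
$i\in[m]$, be $m$ independent, uniformly bounded random arrays, and put
$\psi_i(t)=\max_af_{ia}(t)$. Let the $r_{ia}$ be independent uniform signs,
independent of these arrays. Then for each $s\in\{-1,1\}$,
\[
\E\sup_t\sum_{i=1}^ms\{\psi_i(t)-\E\psi_i(t)\}
\le\E\sup_t\sum_{i=1}^m2\sum_{a=1}^Kr_{ia}f_{ia}(t).
\]
\end{lemma}

\begin{proof}
We replace the summands on the left by those on the right, one at a time, and
show that the expectation never decreases. At step $i$, condition on all
variables with other indices. Let $u(t)$ be the sum of the other $m-1$ current
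summands, and put $\Psi(z)=\sup_t\{u(t)+z(t)\}$. This functional is increasing
and convex, and $\Psi(\E Z)\le\E\Psi(Z)$ for any bounded random function $Z$.
Dropping the index $i$, we obtain
\begin{equation}\label{eq:sym}
\E\Psi(s\psi-s\E\psi)
\le\tfrac12\E\Psi(2s\psi)+\tfrac12\Psi(-2s\E\psi)
\le\tfrac12\E\{\Psi(2\psi)+\Psi(-2\psi)\}.
\end{equation}
Now fix $f_1,\ldots,f_K$ as well. Exchanging the maximum over $a$ with the
supremum over $t$ gives a single label $b$ with $\Psi(2\psi)=\Psi(2f_b)$. Since
$\psi\ge f_b$, we also have $\Psi(-2\psi)\le\Psi(-2f_b)$. The label $b$ does
not depend on $r_1,\ldots,r_K$, so with $\E_r$ denoting the average over these
signs,
\[
\tfrac12\{\Psi(2\psi)+\Psi(-2\psi)\}\le\E_r\Psi(2r_bf_b)
\le\E_r\Psi\Bigl(2\sum_ar_af_a\Bigr).
\]
The last step is Jensen's inequality in the signs $r_a$ with $a\ne b$.
Substituting this into \eqref{eq:sym} completes step $i$.
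\end{proof}

\subsection{Establishing Proposition~\ref{prop:side}}

\begin{proof}[Proof of Proposition~\ref{prop:side}]
For $t=(v,\lambda)\in\Ball^K\times[-1,1]^K$ and $z\in\Ball$, put
$\psi(z;t)=\max_a\{\langle z,v_a\rangle-\lambda_a\}$. By Lemma~\ref{le:price},
the two terms in \eqref{eq:side} equal
\[
\min_\lambda\biggl\{\sum_a\lambda_a\mu_a+\frac1m\sum_i\psi(X_i;t)\biggr\}
\qquad\text{and}\qquad
\min_\lambda\biggl\{\sum_a\lambda_a\mu_a+\E\psi(w(\xi_1);t)\biggr\}.
\]
The proportions $\mu$ cancel from the difference of the expressions in braces.
Moreover,
\[
|\E\psi(X_1;t)-\E\psi(w(\xi_1);t)|
\le\sum_a\E|\langle X_1-w(\xi_1),v_a\rangle|\le K\delta .
\]
The supremum in \eqref{eq:side} is therefore at most $D_1+D_{-1}+K\delta$,
where
\[
D_s=\sup_t\frac sm\sum_i\{\psi(X_i;t)-\E\psi(X_i;t)\};
\]
both $D_1$ and $D_{-1}$ are nonnegative because $t=0$ is allowed. Apply
Lemma~\ref{le:sign} with $f_{ia}(t)=\langle X_i,v_a\rangle-\lambda_a$, on a
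countable dense set of $t$. By the Cauchy--Schwarz inequality,
\[
\E D_s\le\frac2m\sum_{a=1}^K\biggl(\E\Bigl\|\sum_ir_{ia}X_i\Bigr\|
+\E\Bigl|\sum_ir_{ia}\Bigr|\biggr)\le\frac{4K}{\sqrt m},
\]
since each signed sum has mean squared norm at most $m$. This proves
\eqref{eq:side}.
\end{proof}

\section{Discussion}\label{sec:discussion}

Convergence of constrained optima of this kind belongs to the theory of graph
limits, where they are called microcanonical ground state energies
[\citet{borgs}]. To obtain a polynomial rate, \citet{cw} follow \citet{alon} in
labeling the array from $k$ auxiliary rows and columns. They describe the
resulting labelings by threshold rules, and control these rules through
$U$-statistics. Further arguments repair the class sizes, supply the lower
bound, remove the Bernoulli noise and cover the set of matrices $\Gamma$. The
exponent $1/4$ comes from balancing errors $k^{-1/2}$ and $(k/n)^{1/2}$. In
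Section~\ref{sec:proof} the noise costs one variance calculation, and none of
the other steps occurs.

\citet{choi} shows that each co-clustering of the data has a population
counterpart with nearly the same block sums and class proportions; the rate in
Theorem~1 of the arXiv version is $(K^2\log n/n)^{1/2}$. His proof removes the
noise by a concentration inequality, establishes uniform convergence of
unconstrained support functions in a Hilbert space, converts this into a
Hausdorff distance between convex hulls, and shows that the population sets are
dense in their convex hulls. To reach the theorem of \citet{cw} from that
conclusion, one must still restore exact class sizes and prove the opposite
inequality. Here Lemma~\ref{le:price} takes the place of the convex geometry
and of both additional steps. Choi's result does apply to every co-clustering,
optimal or not, which Theorem~\ref{th:main} does not address.

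Very recently, \citet{bw}, \citet{bk} and \citet{he} have obtained the rate
$n^{-1/2}$ for estimating maximum cuts, and related dense optima, from $n$
sampled vertices. Each combines symmetrization and contraction with a
comparison of convex sets, based respectively on a first-order optimality
condition, a minimax theorem and spectral truncation. Their main theorems
concern a single objective without constraints on class sizes. Their setting is
harder than ours in that rows and columns share one labeling, and our argument
does not cover it.

Finally, the tools used here have precedents outside network analysis. The
bound on $D_s$ is essentially the dimension-free bound of \citet{bdl} for
$K$-means clustering, which \citet{maurer} rederived by contraction. Linear
programming duality appears in the sampling arguments of \citet{alon}, after a
decomposition into cut matrices. Passing to dual variables before bounding an
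empirical process is standard in statistical optimal transport; see \citet{ppc}
for finitely supported barycenters and constrained $K$-means. What this article
adds is the observation that this passage disposes of the class sizes in
co-clustering exactly, together with a direct proof of the one probabilistic
estimate that remains.

\appendix
\section{Proof of Theorem~\ref{th:oracle} and Lemma~\ref{le:risk}}\label{app}

The deduction follows \citet{cw}, and is included for completeness.

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
Take $\Delta$ as in Section~\ref{sec:main}; Theorem~\ref{th:main} bounds its
mean. By Lemma~\ref{le:risk}, $|R_A-R_\omega-c|\le2\Delta$ on $\Phi$. If
$\hat\phi$ minimizes $R_A$, then for every $\phi\in\Phi$,
\[
R_\omega(\hat\phi)\le R_A(\hat\phi)-c+2\Delta\le R_A(\phi)-c+2\Delta
\le R_\omega(\phi)+4\Delta .
\]
Support functions are positively homogeneous, so the lemma also gives
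$|L_A(\phi)-L_\omega(\phi)|\le B(\phi)\Delta$ whenever $B(\phi)$ is finite.
Applying this at $\phi^*$ and at a maximizer $\hat\phi$ of $L_A$, and using
$L_A(\phi^*)\le L_A(\hat\phi)$, proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:risk}]
We first check that for every $\Gamma$,
\begin{equation}\label{eq:rearr}
\sup_{\pi_1,\pi_2}\iint\omega(\pi_1(x),\pi_2(y))\,
\Gamma_{\sigma_\mu(x)\sigma_\nu(y)}\,dx\,dy=\hw(\Gamma).
\end{equation}
By homogeneity we may assume $\Gamma\in[-1,1]^{K\times K}$. A change of
variables turns the integral into the one defining $\hw(\Gamma)$, with
$\sigma=\sigma_\mu\circ\pi_1^{-1}\in\Q_\mu$ and
$\tau=\sigma_\nu\circ\pi_2^{-1}\in\Q_\nu$. All step labelings in $\Q_\mu$ and
$\Q_\nu$ arise in this way, up to finitely many points, by permuting intervals.
Step labelings suffice in $\hw(\Gamma)$, by Lemma~\ref{le:price} applied first
to $\sigma$ with $\tau$ fixed and then to $\tau$ with $\sigma$ fixed. This
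proves \eqref{eq:rearr}.

Expanding the squares and using \eqref{eq:rearr} gives
\begin{align*}
R_A(\phi)&=\sum_{a,b}\mu_a\nu_b\theta_{ab}^2-2\hA(\theta)
+\frac1{mn}\sum_{i,j}A_{ij}^2,\\
R_\omega(\phi)&=\sum_{a,b}\mu_a\nu_b\theta_{ab}^2-2\hw(\theta)
+\iint\omega(x,y)^2\,dx\,dy .
\end{align*}
When $B(\phi)$ is finite,
$\ell(p,\theta_{ab})=p\Lambda_{ab}+\log(1-\theta_{ab})$, and so
\[
L_A(\phi)-\hA(\Lambda)=\sum_{a,b}\mu_a\nu_b\log(1-\theta_{ab})
=L_\omega(\phi)-\hw(\Lambda).
\]
Both claims follow by subtraction.
\end{proof}

\end{document}
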